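\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GRA}{\mathrm{GRA}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}

\title{A complete classification of the subsystems\\ of general relation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
General relation algebra (GRA) presents first-order logic (FO) by means of seven operators. Jaakkola and Kuusisto determined the complexity of satisfiability after the removal of any one operator, except for the cyclic permutation, where even decidability was left open. We prove that GRA without cyclic permutation has the exponential model property and is \textsc{NExpTime}-complete. We then determine the complexity of satisfiability and finite satisfiability for every set of operators and every bound on the arities of relation symbols. We also show that the swap operator is definable from the other six, which form the unique minimal subset that captures FO.
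\end{abstract}

\section{Introduction}

The decision problem for first-order logic $\FO$ has a complete solution for quantifier prefix classes \cite{BGG}. The fragments that came to prominence later, such as two-variable logic \cite{GKV}, the guarded fragment \cite{Gradel} and fluted logic \cite{PST}, arise from restrictions of quite different kinds. To study such restrictions in one framework, Jaakkola and Kuusisto \cite{JK,JKcsl} proposed writing $\FO$ with finitely many operators and classifying the systems obtained by leaving operators out. Their \emph{general relation algebra} $\GRA$, a relative of Quine's predicate functor logic \cite{Quine}, has the signature
\[(e,p,s,I,\neg,J,\exists).\]
The symbols stand for equality, cyclic permutation, swap, identification, complementation, join and projection.

They proved that $\GRA$ is equiexpressive with $\FO$, that it becomes decidable if one of $I,\neg,J,\exists$ is removed, and that it stays undecidable if $e$ and $s$ are removed. The system $\GRA\setminus p$ was left open. This system has no guards and no bound on the number of variables, and it allows some permutation of variables. For example, the term $\forall\exists\forall sR$ says $\forall x\exists y\forall z\,R(x,z,y)$.

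\medskip\noindent
\textbf{Our contributions.}
We settle the open case and complete the classification. For a set $F$ of operators and $m\in\mathbb N\cup\{\infty\}$, let $\GRA_m(F)$ consist of the terms over $F$ whose relation symbols have arity at most $m$. The arities of the terms themselves are not restricted.

\begin{theorem}\label{main}
Let $F\subseteq\{e,p,s,I,\neg,J,\exists\}$ and $m\in\mathbb N\cup\{\infty\}$. The satisfiability problem of $\GRA_m(F)$ is classified as follows.
\begin{enumerate}
\item If $\neg\notin F$, every term is satisfiable. If $J\notin F$, a finite automaton decides the problem.
\item If $\neg,J\in F$ and $\{I,\exists\}\not\subseteq F$, the problem is \textsc{NP}-complete.
\item If $I,\neg,J,\exists\in F$, the problem is complete for the class given below.
\begin{center}\upshape
\begin{tabular}{l|cccc}
 & $m=0$ & $m=1$ & $m=2$ & $m\geq 3$\\ \hline
$p\notin F$ & \textsc{NP} & \textsc{NP} & \textsc{ExpTime} & \textsc{NExpTime}\\
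$p\in F,\ e\notin F$ & \textsc{NP} & \textsc{NExpTime} & $\Pi^0_1$ & $\Pi^0_1$\\
$p\in F,\ e\in F$ & \textsc{PSpace} & \textsc{NExpTime} & $\Pi^0_1$ & $\Pi^0_1$
\end{tabular}
\end{center}
\end{enumerate}
In the $\Pi^0_1$-complete cases, finite satisfiability is $\Sigma^0_1$-complete. In all other cases, every satisfiable term has a finite model.
\end{theorem}

Item 1, the upper bounds in item 2 and the $\Pi^0_1$ entries are from \cite{JK}. The main new result is the first row of the table. The other upper bounds in the table are classical, and there the task is to obtain matching lower bounds with the given operators.

We also sharpen the theorem that $\GRA$ captures $\FO$.

\begin{theorem}\label{complete}
Let $F\subseteq\{e,p,s,I,\neg,J,\exists\}$. Then $\GRA(F)$ is equiexpressive with $\FO$ if and only if $F\supseteq\{e,p,I,\neg,J,\exists\}$.
\end{theorem}

The proofs rest on three ideas.
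\begin{enumerate}
\item A single term without $s$ defines the relation $\{(a,b,a,b)\mid a,b\in A\}$, and this relation lets two coordinates cross (Section \ref{swapsection}).
\item Without $p$, the subformulas through which a quantified variable interacts with the other variables lie on one branch of the syntax tree. Quantifiers can then be pushed down to relativized literals in polynomial time (Section \ref{nfsection}).
\item A model of the resulting formula can be compressed by a map on tuples that preserves prefixes and respects the swap up to a finite amount of information (Section \ref{decsection}).
\end{enumerate}

\medskip\noindent
\textbf{Further notes on related work.}
The closest earlier results are due to Jaakkola \cite{Ordered}. He considers ordered logic extended by conjunction with unary terms, and proves \textsc{NExpTime}-completeness when either the swap or an equality operator is added. When both are added, he obtains only \textsc{NExpTime}-hardness. Our normal form needs both, so those upper bounds do not apply to it. His systems also contain the intersection of relations of equal arity, which is not an operator of $\GRA\setminus p$. We adapt his notion of a table. Kings and the cyclic assignment of witnesses to three classes come from Gr\"adel, Kolaitis and Vardi \cite{GKV}.

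Over binary vocabularies, $\GRA\setminus p$ contains modal logic with negated accessibility relations, which Lutz and Sattler \cite{LS} proved \textsc{ExpTime}-complete. Jaakkola \cite{Polyadic} extended this to the polyadic setting. Our treatment of the case $m=2$ combines his way of excluding conflicts between a relation and its complement with Pratt's elimination of types \cite{Pratt}.

\section{Preliminaries}

Models are relational and have nonempty domains. As in \cite{JK}, countably many relation symbols of each arity $k\geq0$ are available. \textbf{Terms} are built from relation symbols and the constant $e$ with the unary operators $p,s,I,\neg,\exists$ and the binary operator $J$. In a model $\fA$ with domain $A$, a term $\cT$ defines a relation $\cT^\fA$ of a fixed arity. A relation symbol defines its interpretation, and $e$ defines $\{(a,a)\mid a\in A\}$. On a $k$-ary relation $T$ and a relation $S$, the operators act by
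\begin{align*}
pT&=\{a\bar w\mid \bar wa\in T\}, & sT&=\{\bar wba\mid \bar wab\in T\},\\
IT&=\{\bar wa\mid \bar waa\in T\}, & \exists T&=\{\bar w\mid \bar wa\in T\text{ for some }a\},\\
\neg T&=A^k\setminus T, & J(T,S)&=\{\bar v\bar w\mid \bar v\in T,\ \bar w\in S\}.
\end{align*}
The operators $p,s,I$ act as the identity if $k\leq1$, and $\exists$ does so if $k=0$. We write $\epsilon$ for the empty tuple and $\bar a^s$ for $\bar a$ with its last two entries exchanged.

We put $\GRA(F)=\GRA_\infty(F)$, and $\GRA\setminus f$ is the system with all operators except $f$. A term is \textbf{satisfiable} if it defines a nonempty relation in some model, which we then call a model of the term. Prefixing a term with $\exists$ does not affect its models, so in the upper bounds we may assume that the input is nullary.

An occurrence of a $k$-ary symbol contributes $k+1$ to the \textbf{size} of a term, as it does in a formula. A term and a formula are \textbf{equivalent} if they define the same relation in every model. Two systems are \textbf{equiexpressive} if every expression of either has an equivalent in the other. The systems $\GRA$ and $\FO$ are equiexpressive by \cite[Theorem 3.1]{JK}, and the translations given there run in polynomial time.

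We abbreviate $\neg\exists\neg$ by $\forall$. Conjunction of nullary terms is given by $J$, and conjunction of unary terms $V,W$ by $IJ(V,W)$. If $L$ has positive arity and $V$ is unary, we put $\exists_VL:=\exists IJ(L,V)$. This term defines
\[\{\bar w\mid \bar wa\in L^\fA\text{ for some }a\in V^\fA\}.\]

\section{An algebra for first-order logic without swap}\label{swapsection}

In this section we work in one of the systems $\GRA(p,I,\neg,J,\exists)$ and $\GRA\setminus s$. Let $\bar x$ be a list of distinct variables containing the free variables of $\varphi$. We say that $\varphi[\bar x]$ is \textbf{expressible} if some term defines $\{\bar a\mid\fA\models\varphi(\bar a)\}$ in every $\fA$, with the coordinates in the order given by $\bar x$.

\begin{lemma}\label{glue}
Expressibility is preserved by negation, by existential quantification and by rotation of the list. It is also preserved by the following constructions, where $\circ\in\{\wedge,\vee\}$ and the lists $\bar x,\bar y$ are disjoint.
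\begin{enumerate}
\item From $\varphi[\bar x,u]$ and $\psi[u,\bar y]$, form $(\varphi\circ\psi)[\bar x,u,\bar y]$.
\item From $\varphi[v,\bar x,u]$ and $\psi[u,\bar y,v]$, form $(\varphi\circ\psi)[v,\bar x,u,\bar y]$.
\item From $\varphi[\bar x,u_1,\dots,u_r]$ and $\psi[u_r,\dots,u_1,\bar y]$, form $(\exists\bar u(\varphi\wedge\psi))[\bar x,\bar y]$.
\end{enumerate}
Each construction uses the given terms once and adds a number of operators polynomial in their arities.
\end{lemma}
\begin{proof}
The operator $p$ rotates the list. Together with $I$ and $\exists$, it therefore lets us identify any two cyclically adjacent coordinates and project any coordinate. Apply $J$ to the two given terms. In items 1 and 2, the copies of each shared variable are cyclically adjacent, and we identify them. In item 3, we identify and project the copies of $u_r$, then those of $u_{r-1}$, and so on. Disjunctions are obtained by De Morgan's law.
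\end{proof}

The next lemma imposes a condition on three consecutive coordinates while keeping all three available.

\begin{lemma}\label{corner}
Let $\lambda$ be $x=y$ or $x\neq y$, and let $\mu$ be $y=z$ or $y\neq z$. If $\varphi[\bar w,x,y,z]$ is expressible in $\GRA\setminus s$, then so is $(\varphi\wedge(\lambda\vee\mu))[\bar w,x,y,z]$.
\end{lemma}
\begin{proof}
Item 1 of Lemma \ref{glue} gives $(y'=y\wedge\lambda)[y',y,x]$ and $(\mu\wedge y=y')[z,y,y']$. Rotate the lists to $[y,x,y']$ and $[y',z,y]$, and take the disjunction by item 2. This gives
\[\bigl(y=y'\wedge(\lambda\vee\mu)\bigr)[y,x,y',z].\]
Using item 1 and rotations, insert a copy $x'$ after $x$ and a copy $z'$ before $z$. We obtain
\[\bigl(x=x'\wedge y=y'\wedge z=z'\wedge(\lambda\vee\mu)\bigr)[z,y,x,x',y',z'].\]
Combining $\varphi[\bar w,x,y,z]$ with this by item 3 gives the required relation on the list $[\bar w,x',y',z']$.
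\end{proof}

\begin{theorem}\label{swap}
Every term of $\GRA$ can be translated in polynomial time into an equivalent term of $\GRA\setminus s$.
\end{theorem}
\begin{proof}
By item 1 of Lemma \ref{glue} and rotation, $(z\neq y\wedge z\neq x)[x,y,z]$ and $(z=u\vee z=v)[z,v,u]$ are expressible. Item 3 followed by negation expresses $\{u,v\}\subseteq\{x,y\}$ on the list $[x,y,v,u]$. The triples $(u,x,y)$ and $(x,y,v)$ are cyclically consecutive in this list. By Lemma \ref{corner}, the formula
\[\chi:=\{u,v\}\subseteq\{x,y\}\ \wedge\ (u\neq x\vee x=y)\ \wedge\ (x=y\vee y\neq v)\]
is therefore expressible on $[x,y,v,u]$.

If $x=y$, then $\chi$ says that $u=v=x$. If $x\neq y$, it says that $u=y$ and $v=x$. Hence $\chi$ is equivalent to $u=y\wedge v=x$.

Now suppose that $\cT$ expresses $\theta(\bar w,y,x)$ on $[\bar w,y,x]$. Item 3, applied to $\theta$ and $\chi$, expresses $\theta(\bar w,u,v)$ on $[\bar w,v,u]$. This is the relation defined by $s\cT$. The construction uses $\cT$ only once, so eliminating all occurrences of $s$ takes polynomial time.
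\end{proof}

\section{A normal form for GRA without cyclic permutation}\label{nfsection}

We now show that a term without $p$ is a Boolean combination of literals preceded by relativized quantifiers.

\begin{definition}
\textbf{Threads} and \textbf{tests} are defined simultaneously.
\begin{enumerate}
\item The constant $e$ and all relation symbols are threads.
\item If $L$ is a thread, so is $\neg L$. If $L$ has arity at least two, then $sL$ and $IL$ are threads.
\item If $L$ is a thread of positive arity and $V$ is a test, then $\exists_VL$ is a thread.
\item A test is a Boolean combination, possibly constant, of threads of arity at most one. It defines a subset of the domain, with nullary threads read as $\varnothing$ or $A$.
\end{enumerate}
\end{definition}

We store threads in a list where each entry refers to earlier entries by pointers, so repeated subexpressions are shared. Note that $\exists_VIe$ is a nullary thread saying that $V$ is nonempty.

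A \textbf{$k$-form} is a formula built with binary $\wedge$ and $\vee$ from leaves $L(x_{i_1},\dots,x_{i_r})$, where $L$ is an $r$-ary thread and $1\leq i_1<\dots<i_r\leq k$. It defines a $k$-ary relation in the variables $x_1,\dots,x_k$. We regard it as a binary tree.

Let $Y\subseteq\{1,\dots,k\}$. A set of indices is \textbf{homogeneous} if it is contained in $Y$ or disjoint from $Y$. We call $Y$ \textbf{admissible} if, for every $j$, at least one of $\{1,\dots,j\}$ and $\{j+1,\dots,k\}$ is homogeneous. In particular, $\{k\}$ is admissible. Admissibility is preserved by
\begin{enumerate}
\item[(A1)] restricting to an initial or final segment of the indices;
\item[(A2)] exchanging the last two indices;
\item[(A3)] adding an index $k+1$ that belongs to $Y$ exactly when $k$ does.
\end{enumerate}
The first claim is immediate. For the other two, a cut between the last two indices leaves a singleton on its right, and at earlier cuts the homogeneity of neither side changes.

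A node of a $k$-form is \textbf{$Y$-mixed} if the indices of the variables in its subtree do not form a homogeneous set. The form is \textbf{narrow} if, for every admissible $Y$, no node has two $Y$-mixed children.

\begin{lemma}\label{push}
Let $\varphi$ be a narrow $k$-form with $\ell$ leaves, where $k\geq1$. Then $\exists x_k\varphi$ is equivalent to a narrow $(k-1)$-form with at most $\ell+1$ leaves. This form can be computed in polynomial time and uses $O(\ell)$ new threads, with tests of size $O(\ell)$.
\end{lemma}
\begin{proof}
Write $x=x_k$. Call a subtree \emph{idle} if $x$ does not occur in it, \emph{pure} if $x$ is its only variable, and \emph{mixed} otherwise. The mixed subtrees are exactly the $\{k\}$-mixed ones. If $\varphi$ is idle, we keep it unchanged.

Otherwise, descend from the root for as long as the current node is a mixed inner node. Move to its mixed child if it has one. If it has none, one child is pure and the other idle, and we move to the pure child. By narrowness, the children we leave behind are not mixed. Thus, up to commutativity,
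\[\varphi=\alpha_1\circ_1(\alpha_2\circ_2(\cdots(\alpha_r\circ_r\alpha_{r+1})\cdots)),\]
where $\alpha_1,\dots,\alpha_r$ are idle or pure, and $\alpha_{r+1}$ is pure or a mixed leaf.

For each non-idle $\alpha_i$, let $\delta_i$ be obtained from $\alpha_1\circ_1(\cdots(\alpha_{i-1}\circ_{i-1}\alpha_i)\cdots)$ by deleting every idle $\alpha_j$ together with its connective $\circ_j$. We make two observations.

First, replacing every non-idle $\alpha_i$ by $\delta_i$ preserves the value of $\varphi$. Indeed, under a given assignment, call $\alpha_j$ \emph{decisive} if $\circ_j=\vee$ and $\alpha_j$ is true, or $\circ_j=\wedge$ and $\alpha_j$ is false, or $j=r+1$. The value of $\varphi$ is that of the first decisive $\alpha_j$. For $i\leq j$, no $\alpha_{i'}$ with $i'<i$ is decisive, so $\delta_i$ has the same value as $\alpha_i$.

Second, the formulas $\delta_i$ are linearly ordered by implication. Indeed, if $i<j$, then $\delta_j$ arises from $\delta_i$ by replacing $\alpha_i$ with a formula $\alpha_i\circ_i\gamma$. So $\delta_i$ implies $\delta_j$ if $\circ_i=\vee$, and $\delta_j$ implies $\delta_i$ if $\circ_i=\wedge$.

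Fix a model and values for the variables other than $x$. By the second observation, a single value of $x$ satisfies every $\delta_i$ for which $\exists x\,\delta_i$ holds. By the first, $\varphi$ is a monotone function of the $\delta_i$. Hence $\exists x\,\varphi$ is equivalent to the formula obtained from $\varphi$ by replacing each non-idle $\alpha_i$ with $\exists x\,\delta_i$.

If $\alpha_i$ is pure, then $\delta_i$ is a test $V$, and $\exists x\,\delta_i$ is the leaf $\exists_VIe$. If $\alpha_{r+1}$ is a mixed leaf, it has the form $L(\bar y,x)$, since $x$ has the largest index. Let $U$ and $V$ be the tests obtained from $\delta_{r+1}$ by replacing this leaf with $\bot$ and $\top$, respectively. By monotonicity, $\delta_{r+1}$ is equivalent to $U(x)\vee(V(x)\wedge L(\bar y,x))$. So $\exists x\,\delta_{r+1}$ can be written as
\[\exists_UIe\ \vee\ (\exists_VL)(\bar y).\]

We have obtained a $(k-1)$-form within the stated bounds, and it remains to check that it is narrow. For $k=1$ it has no variables, so assume $k\geq2$. Let $Y\subseteq\{1,\dots,k-1\}$ be admissible, and extend it to $Y'$ by (A3). No node inherited from $\varphi$ has gained a variable. Hence any such node that is now $Y$-mixed was $Y'$-mixed before. The one possible new inner node has a child without variables.
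\end{proof}

For example, the proof turns $\exists y\,(Py\wedge(Qx\vee(Sy\wedge Rxy)))$ into a formula equivalent to
\[\exists y\,Py\wedge\bigl(Qx\vee(\exists y(Py\wedge Sy)\wedge\exists y(Py\wedge Sy\wedge Rxy))\bigr).\]

\begin{theorem}\label{nf}
From a $k$-ary term of $\GRA\setminus p$ of size $n$, one can compute in polynomial time an equivalent narrow $k$-form over the same vocabulary. It involves $O(n^2)$ threads in total, including those nested in other threads.
\end{theorem}
\begin{proof}
We use induction on the term, ignoring operators that act as the identity. A relation symbol or $e$ gives a single leaf. Suppose that $\cT$ is $k$-ary and has the form $\varphi$.

For $\neg\cT$, exchange $\wedge$ with $\vee$ in $\varphi$ and negate the leaves. For $\exists\cT$, apply Lemma \ref{push}.

For $J(\cT,\cS)$, take the conjunction of $\varphi$ with the form for $\cS$, after increasing the indices in the latter by $k$. Given an admissible set, the cut after $k$ shows that at most one child of the root is mixed. The other nodes are covered by (A1) and the induction hypothesis.

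For $s\cT$, exchange $x_{k-1}$ and $x_k$. A leaf containing at most one of them still has increasing indices. A leaf containing both becomes $L(\bar y,x_k,x_{k-1})$, which we write as $(sL)(\bar y,x_{k-1},x_k)$. Narrowness follows from (A2).

For $I\cT$, substitute $x_{k-1}$ for $x_k$. A leaf containing both variables becomes $(IL)(\bar y,x_{k-1})$, and the other leaves still have increasing indices. Narrowness follows from (A3).

Every form in the construction has at most $n$ leaves. So each operator creates $O(n)$ threads, with tests of size $O(n)$.
\end{proof}

In particular, every nullary term of $\GRA\setminus p$ is equivalent to a Boolean combination of nullary threads.

\section{Decidable fragments of GRA}\label{decsection}

We first prove the exponential model property of $\GRA\setminus p$. We then improve the upper bound for small arities and give the matching lower bounds.

\subsection{Small models}

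Fix a model $\fA$ and a finite nonempty set $\Sigma$ of threads that contains all threads nested in its members. Let $K\geq2$ bound the arities in $\Sigma$. An \textbf{equality thread} is one obtained from $e$ using only $\neg$ and $s$, so it is equivalent to $e$ or $\neg e$. All other threads are \textbf{proper}.

The \textbf{type} of $a\in A$ is the set of unary threads in $\Sigma$ that contain $a$. A \textbf{king} is an element whose type belongs to no other element. The \textbf{table} of a $1$-tuple is its type. For $2\leq k\leq K$, the table of $\bar a\in A^k$ consists of
\begin{itemize}
\item the types of $a_{k-1}$ and $a_k$, in this order;
\item the set of proper $k$-ary threads in $\Sigma$ that contain $\bar a$;
\item the set of proper $k$-ary threads in $\Sigma$ that contain $\bar a^s$.
\end{itemize}
We write $\bar a\sim\bar a'$ if the two tuples have the same length and the same table. If $\bar a\sim\bar a'$, then $\bar a^s\sim(\bar a')^s$. There are at most $M:=16^{|\Sigma|}$ tables of each length, and hence at most $M$ kings.

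\begin{lemma}\label{compress}
There are a set $B$ of size $2^{O(K^2|\Sigma|)}$ and maps $g_{\bar b}:B\to A$, one for each tuple $\bar b$ over $B$ of length less than $K$, with the following properties. Define $h$ on tuples of length at most $K$ by $h(\epsilon)=\epsilon$ and $h(\bar bb)=h(\bar b)\,g_{\bar b}(b)$. Then, whenever the expressions are defined:
\begin{enumerate}
\item $g_{\bar b}(b)$ has the same type as $h(b)$;
\item $g_{\bar bb}(b)=g_{\bar b}(b)$;
\item $h(\bar bbc)\sim h(\bar bcb)^s$;
\item for every $a\in A$ there is $b\in B$ with $h(\bar bb)\sim h(\bar b)a$;
\item for each type $t$, the number of $a\in A$ of type $t$ and the number of $b\in B$ with $h(b)$ of type $t$ are equal or both at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose finite sets $W(\bar a)\subseteq A$ for all tuples $\bar a$ over $A$ of length less than $K$, by downward induction on the length. The set $W(\bar a)$ consists of the following elements, with (ii) and (iii) omitted when $|\bar a|=K-1$:
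\begin{enumerate}
\item[(i)] for each table realized by a tuple $\bar aa$, one such element $a$;
\item[(ii)] for each table realized by a tuple $\bar auu'$, the element $u$ of one such pair $(u,u')$;
\item[(iii)] all members of $W(\bar a\kappa)$, for every king $\kappa$.
\end{enumerate}
By induction, $|W(\bar a)|\leq(3M)^{K-|\bar a|}$. Put $w=(3M)^K$ and $N_j=(3w)^{K-j}$.

The set $W(\epsilon)$ contains an element of every realized type, and in particular every king. Let $B$ consist of one copy of each king and $N_0$ copies of each other member of $W(\epsilon)$. Let $g_\epsilon$ send each copy to its original. Then $|B|\leq wN_0$, which is within the stated bound, and property 5 holds. Call the copies of kings \emph{royal}.

We define the other maps by induction on $j=|\bar b|$, maintaining properties 1--3 and the following condition, which holds for $j=0$:
\begin{equation}\tag{$*$}
\text{every non-king in }W(h(\bar b))\text{ has at least }N_j\text{ preimages under }g_{\bar b}.
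\end{equation}
By property 1, $g_{\bar b}$ sends each royal element to its king and all other elements to non-kings. Together with $(*)$, this shows that the image of $g_{\bar b}$ contains $W(h(\bar b))$. So property 4 will follow from (i).

Suppose that $j\leq K-2$ and that $g=g_{\bar b}$ has been defined. Put $\bar a=h(\bar b)$. We define the maps $g_{\bar bb}$ for all $b\in B$ simultaneously. By $(*)$, we can partition the non-royal elements into classes $B_i$, for $i\in\mathbb Z_3$, so that each class contains at least $N_j/3=wN_{j+1}$ elements of $g^{-1}(u)$ for every non-king $u\in W(\bar a)$.

Let $b\in B_i$, and let $a$ be a non-king in $W(\bar a\,g(b))$. By (ii), there are $u\in W(\bar a)$ and $u'\in A$ with
\begin{equation}\tag{$**$}
\bar a\,u\,u'\sim\bar a\,a\,g(b).
\end{equation}
The element $u$ has the type of $a$, so it is not a king. Let $b$ \emph{reserve} $N_{j+1}$ elements of $g^{-1}(u)\cap B_{i+1}$ for $a$. There are at most $w$ choices of $a$, so the sets reserved by $b$ can be taken pairwise disjoint. For each $c$ reserved by $b$ for $a$, put
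\[g_{\bar bb}(c)=a\qquad\text{and}\qquad g_{\bar bc}(b)=u'.\]
No element reserves itself and no two elements reserve each other, so no value is defined twice. For all remaining pairs, put $g_{\bar bb}(c)=g(c)$.

Property 2 is now clear. If neither of $b,c$ reserves the other, then $h(\bar bbc)=\bar a\,g(b)\,g(c)=h(\bar bcb)^s$, and the new values satisfy property 1. Suppose that $b$ reserves $c$ for $a$. Then $h(\bar bbc)=\bar a\,g(b)\,a$ and $h(\bar bcb)=\bar a\,u\,u'$, so $(**)$ gives property 3 for both orders of $b$ and $c$. It also gives property 1, since $a$ has the type of $u=g(c)$ and $u'$ has the type of $g(b)$.

Finally, if $b$ is not royal, the reservations ensure $(*)$ for $\bar bb$. If $b$ is royal, then $g_{\bar bb}=g$, and $W(\bar a\,g(b))\subseteq W(\bar a)$ by (iii). So $(*)$ for $\bar bb$ follows from $(*)$ for $\bar b$.
\end{proof}

\begin{theorem}\label{small}
Every satisfiable term of $\GRA\setminus p$ of size $n$ has a model of size $2^{O(n^4)}$. Consequently, satisfiability for $\GRA\setminus p$ is in \textsc{NExpTime}.
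\end{theorem}
\begin{proof}
Let $\fA$ be a model of a nullary term, and let $\Sigma$ be the set of threads involved in its normal form from Theorem \ref{nf}. Then $|\Sigma|=O(n^2)$, and we can take $K=O(n)$. Apply Lemma \ref{compress}, and define a model $\fB$ with domain $B$ by $R^\fB=h^{-1}(R^\fA)$. We prove by induction that
\[L^\fB=h^{-1}(L^\fA)\quad\text{for every proper }L\in\Sigma.\]
All nullary threads are proper, so this implies that $\fB$ is a model of the term.

Relation symbols and negations are immediate. For a test $V$, the induction hypothesis gives $V^\fB=h^{-1}(V^\fA)$. Moreover, membership in $V^\fA$ depends only on the type of an element.

Suppose that $L$ is proper and satisfies the claim. By property 3,
\[\bar bbc\in(sL)^\fB\iff h(\bar bcb)^s\in(sL)^\fA\iff h(\bar bbc)\in(sL)^\fA.\]
By property 2, $h(\bar bbb)$ is $h(\bar bb)$ with its last entry repeated, which proves the claim for $IL$. By property 1, we have $\bar b\in(\exists_VL)^\fB$ if and only if some $b$ satisfies $h(\bar b)g_{\bar b}(b)\in L^\fA$ and $g_{\bar b}(b)\in V^\fA$. By property 4, this is equivalent to $h(\bar b)\in(\exists_VL)^\fA$.

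Suppose instead that $L$ is an equality thread. Then $IL$ is either full in every model or empty in every model. The thread $\exists_VL$ defines either $V(x)$ or $\exists y(y\neq x\wedge V(y))$. Whether it holds of an element depends only on whether that element is in $V$ and whether $V$ has zero, one or at least two members. So the claim follows from property 5.

For the upper bound, guess a model of the stated size and evaluate the term. All subterms have arity $O(n)$, so this takes exponential time.
\end{proof}

\subsection{Small arities}

Let $F_0=\{e,s,I,\neg,J,\exists\}$.

\begin{proposition}\label{unary}
Satisfiability for $\GRA_1(F_0)$ is in \textsc{NP}.
\end{proposition}
\begin{proof}
Compute the normal form. Its threads have arity at most two, and the binary ones are equality threads. Given a model, select the following elements.
\begin{itemize}
\item For each unary thread $\exists_VL$, select two members of $V$, or all members if there are fewer than two.
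\item For each true nullary thread $\exists_VL$, select one member of $V\cap L$.
\item Select one arbitrary element.
\end{itemize}
By induction, every thread defines in the induced substructure the restriction of its original interpretation. It thus suffices to guess a model of polynomial size and evaluate the threads in order, which takes polynomial time.
\end{proof}

\begin{theorem}\label{binary}
Satisfiability for $\GRA_2(F_0)$ is in \textsc{ExpTime}.
\end{theorem}
\begin{proof}
The procedure below guesses polynomially many bits in total, so all its runs can be tried in exponential time. We use $\alpha,\beta$ for quantifier-free, equality-free formulas in one variable. We use $\rho$ for one of $R(x,y)$, $R(y,x)$, $x=y$ or their negations, and we cancel double negations. The first three steps produce a set of sentences of the following kinds:
\begin{enumerate}
\item[(a)] $\forall x\,\alpha(x)$;
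\item[(b)] $\forall x(\alpha(x)\to\exists y(\beta(y)\wedge\rho(x,y)))$;
\item[(c)] $\forall x\forall y(\alpha(x)\wedge\beta(y)\to\rho(x,y))$;
\item[(d)] exactly one element satisfies $\alpha$.
\end{enumerate}

\emph{Step 1: naming the threads.}
Compute the normal form. Each binary thread is equivalent to a literal $\rho$. Guess truth values for the nullary threads that respect negation and make the form true. Introduce a unary symbol $P_L$ for each unary thread $L$. Tests now become quantifier-free formulas in one variable.

If a unary thread $L$ is a relation symbol, a negation or of the form $IL'$, then $P_L$ is defined by a sentence of kind (a). If $L=\exists_VL'$, where $L'$ is equivalent to $\rho$, then $P_L$ is defined by
\[\forall x(P_L(x)\to\exists y(V(y)\wedge\rho(x,y)))\quad\text{and}\quad
\forall x\forall y(\neg P_L(x)\wedge V(y)\to\neg\rho(x,y)).\]
For a nullary thread $\exists_VL'$ guessed false, add $\forall x\neg(V(x)\wedge P_{L'}(x))$. For one guessed true, add $\forall x\exists y(V(y)\wedge P_{L'}(y)\wedge D(x,y))$, where $D$ is fresh.

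\emph{Step 2: removing equality from the literals.}
A sentence of kind (b) with $x=y$, or of kind (c) with $x\neq y$, is equivalent to one of kind (a). In kind (b), replace $x\neq y$ by $D(x,y)$ for a fresh $D$, and add $\forall x\neg D(x,x)$. A sentence of kind (c) with $x=y$ says that $\alpha$ is empty, or $\beta$ is empty, or both define the same singleton. Guess one alternative and express it with kinds (a) and (d).

\emph{Step 3: excluding conflicts.}
For each sentence of kind (c), add the equivalent sentence $\forall x\forall y(\beta(x)\wedge\alpha(y)\to\rho(y,x))$. Now consider each pair of sentences of kind (c) with data $(\alpha,\beta,\rho)$ and $(\alpha',\beta',\neg\rho)$. Every model of the pair satisfies $\forall x\neg(\alpha\wedge\alpha')$ or $\forall x\neg(\beta\wedge\beta')$. Guess one of these and add it.

The input is satisfiable if and only if some run so far produces a satisfiable set $\Psi$. Let $H$ be the set of sentences of kind (b) in $\Psi$.

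\emph{Step 4: elimination.}
Guess a model $\fC$ of $\Psi\setminus H$ whose size is at most one more than the number of sentences of kind (d). An \emph{extension} is a model of $\Psi\setminus H$ obtained by adding one new element $*$ to $\fC$. There are at most exponentially many extensions.

Let $\eta\in H$ have data $(\alpha,\beta,\rho)$. An extension $t'$ \emph{serves} an extension $t$ for $\eta$ if the following hold:
\begin{itemize}
\item $*$ satisfies $\beta$ in $t'$;
\item there is no sentence of kind (c) with data $(\alpha',\beta',\neg\rho)$ such that $*$ satisfies $\alpha'$ in $t$ and $\beta'$ in $t'$.
\end{itemize}
Say that $t$ \emph{needs} $\eta$ if $*$ satisfies $\alpha$ in $t$ but has no witness for $\eta$ in $t$. Starting from all extensions, repeatedly delete any $t$ that needs some $\eta$ for which no remaining extension serves it. Let $S$ be the final set. Accept if, for each $\eta\in H$, every element of $C$ that requires a witness for $\eta$ has one in $\fC$ or in some member of $S$.

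Suppose that $\Psi$ has a model. Let $\fC$ be the substructure on the singletons specified by the sentences of kind (d), together with one arbitrary element. No extension realized over $\fC$ in the model is ever deleted. So the procedure accepts.

Conversely, suppose that it accepts. We build a model with domain $C\cup(S\times\mathbb Z_3\times H)$. Let each element $(t,i,\eta)$ form a copy of $t$ together with $\fC$. This satisfies the sentences of kinds (a) and (d), and provides witnesses for the elements of $C$.

Whenever $t$ needs $\eta'$, choose $t'\in S$ serving $t$ for $\eta'$. For all $i$ and $\eta$, make the literal of $\eta'$ true of the pair
\[\bigl((t,i,\eta),\ (t',i+1,\eta')\bigr).\]
No unordered pair is used twice. Next, on pairs of distinct elements outside $C$, make true all literals demanded by sentences of kind (c). By Step 3, these demands are consistent with each other. By the choice of $t'$, they are consistent with the witness literals. Make the remaining atoms false. The result is a model of $\Psi$.
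\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{modal}
Satisfiability for $\GRA_2(I,\neg,J,\exists)$ is \textsc{ExpTime}-hard.
\end{proposition}
\begin{proof}
Satisfiability for basic modal logic with the global diamond $\mathsf E$ is \textsc{ExpTime}-complete \cite{BRV}. Translate its formulas into unary terms, using unary symbols for propositions and the Boolean operations of Section 2. If $\psi$ translates to $V$, translate $\Diamond\psi$ to $\exists_VR$. Translate $\mathsf E\psi$ to $J(U,\exists V)$, where $U$ is a unary tautology.
\end{proof}

The next reduction uses a witness to store copies of the labels of two elements. A unary condition on the witness can then compare the labels.

\begin{theorem}\label{lower}
Satisfiability is \textsc{NExpTime}-hard for both $\GRA_3(I,\neg,J,\exists)$ and $\GRA_1(p,I,\neg,J,\exists)$.
\end{theorem}
\begin{proof}
A Boolean circuit with $2r$ inputs describes a graph on $Z=\{0,\dots,2^r-1\}$, with an edge $(u,v)$ when it accepts $(u,v)$. Deciding whether this graph is $3$-colourable is \textsc{NExpTime}-complete \cite{PY}.

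Take unary symbols $P_i,X_i,Y_i$ for $1\leq i\leq r+2$, and one further symbol for each gate. Each of the three families gives every element a label, consisting of a vertex in $Z$ and a two-bit colour. Let $\theta(z)$ be a quantifier-free formula of polynomial size saying that
\begin{itemize}
\item the $P$-colour is one of $0,1,2$;
\item the $P$-vertex is the successor of the $X$-vertex modulo $2^r$;
\item the gate symbols record the computation on the $X$-vertex and the $Y$-vertex;
\item if this computation accepts, the $X$-colour and the $Y$-colour differ.
\end{itemize}
Put $\xi(x,z)=\bigwedge_i(P_i(x)\leftrightarrow X_i(z))$ and $\zeta(z,y)=\bigwedge_i(Y_i(z)\leftrightarrow P_i(y))$. Consider the sentence
\[\forall z\,\theta(z)\ \wedge\ \forall x\forall y\exists z\,(\xi(x,z)\wedge\zeta(z,y)).\]

In any model, the $P$-vertices that occur are closed under successor, so every vertex occurs. Choose one element for each vertex, and give the vertex the $P$-colour of that element. For an edge $(u,v)$, a witness $z$ for the two chosen elements shows that their colours differ.

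Conversely, let $c$ be a proper colouring. Take the domain $Z\times Z$, with addition modulo $2^r$. Give $(u,v)$ the $X$-label $(u,c(u))$, the $Y$-label $(v,c(v))$, the $P$-label $(u+1,c(u+1))$ and the correct gate values. This is a model of the sentence.

It remains to express the sentence in the two systems. The conjunct $\forall z\,\theta(z)$ is expressible in both.

In the first system, introduce a ternary symbol $R$. Replace the second conjunct by $\forall\forall\exists R$ together with sentences saying that $R(x,y,z)$ implies $\xi(x,z)\wedge\zeta(z,y)$. These sentences are, for each $i$,
\[\neg\exists_{P_i}\exists\,\exists_{\neg X_i}R,\qquad
\neg\exists_{\neg P_i}\exists\,\exists_{X_i}R,\qquad
\neg\exists\,\exists_{P_i}\exists_{\neg Y_i}R,\qquad
\neg\exists\,\exists_{\neg P_i}\exists_{Y_i}R.\]
The replacement preserves satisfiability.

In the second system, $p$ reverses binary relations. So item 2 of Lemma \ref{glue} gives conjunction and disjunction of binary terms. Starting from $J(P_i,X_i)$ and $J(\neg P_i,\neg X_i)$, we can therefore express $\xi[x,z]$, and similarly $\zeta[z,y]$. Item 3 then expresses $\exists z(\xi\wedge\zeta)$ on $[x,y]$.
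\end{proof}

Every model in this reduction has at least $2^r$ elements. So the bound of Theorem \ref{small} is optimal up to the polynomial in the exponent.

\section{Undecidable fragments and the classification}

The tiling reduction in \cite[Section 6]{JK} uses only unary and binary symbols. It thus shows that satisfiability for $\GRA_2(p,I,\neg,J,\exists)$ is $\Pi^0_1$-complete. Theorem \ref{swap} gives a short proof of the counterpart for finite models.

\begin{proposition}\label{finite}
Finite satisfiability for $\GRA_2(p,I,\neg,J,\exists)$ is $\Sigma^0_1$-hard.
\end{proposition}
\begin{proof}
Finite satisfiability for $\FO$ with one binary symbol $R$ is $\Sigma^0_1$-complete \cite{BGG}. By Theorem \ref{swap}, a sentence over $R$ can be translated into a term of $\GRA\setminus s$. Replace $e$ in this term by a fresh binary symbol $E$. Conjoin $\forall IE$, the sentence $\neg\exists x\exists y(E(x,y)\wedge\neg E(y,x))$, and the sentences
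\[\neg\exists x\exists y\exists z\,\bigl((E(x,y)\wedge S(y,z))\wedge\neg(pS)(z,x)\bigr)
\qquad\text{for }S\in\{E,R,pR\}.\]
These are expressible without $e$ and $s$ by items 1 and 2 of Lemma \ref{glue}. Together they say that $E$ is a congruence for $R$.

A finite model of the original sentence gives a finite model of the new term when $E$ is interpreted as equality. Conversely, the quotient by $E$ of a finite model of the new term satisfies the original sentence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item 1 is proved in \cite[Section 5]{JK}, using models with at most two elements.

For item 2, the same section shows that $\GRA\setminus\exists$ and $\GRA\setminus I$ are in \textsc{NP}. The terms of $\GRA_0(\neg,J)$ are the formulas of propositional logic, which gives hardness here and in all \textsc{NP} entries of the table. Terms without $\exists$ are equivalent to quantifier-free formulas, and so have finite models when satisfiable. For terms without $I$, see Proposition \ref{herbrand} in the appendix.

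In item 3, the upper bounds and finite models for the first row come from Theorem \ref{small}, Proposition \ref{unary} and Theorem \ref{binary}. The lower bounds for $m\geq2$ come from Proposition \ref{modal} and Theorem \ref{lower}.

Now let $p\in F$. If $m=0$ and $e\notin F$, all terms are nullary, and we again have propositional logic. If $m=0$ and $e\in F$, Theorem \ref{swap} gives polynomial translations to and from $\FO$ with equality and nullary symbols only. Satisfiability for pure equality is \textsc{PSpace}-complete \cite{Stockmeyer}, and the values of the nullary symbols can be guessed.

If $m\leq1$, terms translate into monadic $\FO$ with equality. This logic has the finite model property and is decidable in \textsc{NExpTime} \cite{BGG}. Theorem \ref{lower} gives the matching lower bound for $m=1$.

If $m\geq2$, the lower bounds are those of \cite{JK} and Proposition \ref{finite}. The upper bounds are inherited from $\FO$.
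\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
The six operators suffice by Theorem \ref{swap}. If $e\notin F$, all terms translate into equality-free formulas, which cannot say that the domain is a singleton. If one of $p,I,\neg,J,\exists$ is missing, then $\GRA(F)$ has the finite model property by Theorem \ref{main}, whereas $\FO$ does not.
\end{proof}

\begin{corollary}
Over the full vocabulary, a subsystem $\GRA(F)$ is decidable if and only if it has the finite model property, and this holds if and only if $F\not\supseteq\{p,I,\neg,J,\exists\}$.
\end{corollary}

\section{Conclusion}

We have determined the complexity of all $128$ subsystems of $\GRA$, for every bound on the arities of relation symbols. The system without cyclic permutation is \textsc{NExpTime}-complete, and its lower bound needs only $I,\neg,J,\exists$ and one ternary symbol besides unary ones. The swap can be removed from $\GRA$ at no cost in expressive power and at polynomial cost in size.

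Our definition of the swap uses equality. We do not know whether $\GRA(p,I,\neg,J,\exists)$ is equiexpressive with equality-free $\FO$.

\section{Appendix: Finite models without identification}

The following proposition is essentially a case of the finite model results of Bova and Mogavero \cite{BM}. For completeness, we give a direct proof using tournaments, a tool applied to Maslov's class in \cite{FKM}.

\begin{proposition}\label{herbrand}
Every satisfiable term of $\GRA\setminus I$ has a finite model.
\end{proposition}
\begin{proof}
Assume that the term is nullary. In its translation into $\FO$, each variable occupies exactly one argument position of one atom. Pushing negations and quantifiers inwards gives a positive Boolean combination of sentences, each consisting of a quantifier prefix and a literal without repeated variables.

Let $\fA$ be an infinite model of the term. The sentences with an equality literal have the same truth values in all models with at least two elements. Let $\Phi$ be the set of the other sentences that are true in $\fA$. It suffices to find a finite model of $\Phi$ with at least two elements.

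Let $K\geq1$ bound the arities. By \cite{Erdos}, there is a finite tournament on a set $T$ in which every set of at most $K$ vertices is dominated by some vertex. Put $B=T\times(\Phi\cup\{0\})$.

For $\varphi\in\Phi$, fix the following strategy for its existential quantifiers: choose $(v,\varphi)$, where $v$ dominates the first components of all elements chosen so far. Say that $\varphi$ \emph{claims} the argument tuples of its literal that arise in plays of this strategy. Interpret each $R$ as the set of tuples claimed by sentences with a positive $R$-literal. This gives a model of $\Phi$, provided that no tuple $(b_1,\dots,b_k)$ is claimed both by some $\varphi$ with the literal $R$ and by some $\psi$ with the literal $\neg R$.

Suppose that such a tuple exists. In both sentences, call the variable in the $i$th argument position $x_i$. The second components of the $b_i$ show that no variable is existential in both sentences.

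Fix winning strategies for $\varphi$ and $\psi$ in $\fA$. Give arbitrary values in $A$ to the variables that are universal in both. Then repeatedly choose an unassigned variable that is existential in one sentence and whose predecessors in that prefix are all assigned. Give it the value prescribed by the strategy for that sentence.

Suppose that this process stops before all variables are assigned. Let $x_i$ and $x_j$ be the first unassigned variables in the prefixes of $\varphi$ and $\psi$, respectively. Then $x_i$ is universal in $\varphi$ and existential in $\psi$, while $x_j$ is universal in $\psi$ and existential in $\varphi$. So $i\neq j$, and $x_i$ precedes $x_j$ in $\varphi$ while $x_j$ precedes $x_i$ in $\psi$. The first components of $b_i$ and $b_j$ therefore dominate each other, which is impossible.

Hence all variables receive values. The resulting tuple satisfies both $R$ and $\neg R$ in $\fA$, a contradiction.
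\end{proof}

\end{document}
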